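\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\simp}{\triangle}
\DeclareMathOperator{\chains}{C}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\St}{St}

\title{Steenrod powers via tilings of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
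\subjclass[2020]{55S05, 55U15, 52C22, 52B11, 57R20}

\begin{document}

\begin{abstract}
Laplante-Anfossi and Williams showed that Steenrod squares on simplicial cochains are computed by cubillages of cyclic zonotopes.
We establish such a correspondence for every prime $p$ and every polytopal complex.
The zonotope is replaced by the convex hull of $p$ rotated copies of a cell.
Every tiling of these convex hulls gives a formula with coefficients $\pm1$ for a Steenrod reduced power, and the tilings are exactly the irredundant solutions of a homotopy formula.
We deduce natural formulas on singular cochains, and a local combinatorial formula for all the normal Pontryagin classes of a triangulated manifold modulo~$3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

At an odd prime $p$, the Steenrod algebra is generated by the Bockstein and the reduced powers
\[P^s\colon H^q(X;\Fp)\to H^{q+2s(p-1)}(X;\Fp).\]
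The latter are defined through coproducts with $p$ outputs, which measure the failure of an iterated chain diagonal to be cyclically symmetric \cite{SE62}.
At the prime $2$, N.~E.~Steenrod wrote the corresponding cup-$i$ coproducts down directly \cite{Ste47}.
At odd primes they were first obtained from acyclic carriers.
Explicit versions have since been constructed by algebraic and combinatorial means for simplices and cubes \cite{MS03,BF04,KM21,BM23,CM24}.

Convex geometry offers another source of coproducts.
Cellular diagonals of arbitrary polytopes come from coherent subdivisions \cite{BS92,FS97,MTTV21,LA22}.
G.~Laplante-Anfossi and N.~J.~Williams \cite{LW23} proved that the cup-$i$ coproducts on a simplex are the cubillages of a cyclic zonotope, that is, the elements of a higher Bruhat order of Yu.~I.~Manin and V.~Schechtman \cite{MS89,KV91}.
In their correspondence, exchanging the two outputs is the central symmetry of the zonotope, and the homotopy formula describes its boundary.
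This raises the question of which polytopes, if any, govern the operations at the other primes.

We answer this question for all primes and for cells of any shape.
Let $\Sigma$ be a finite polytopal complex, let $T$ generate $\Z/p$, and let $W$ be the reduced real regular representation of this group.
For $k\geqslant1$, choose a generic affine map $\xi$ from the ambient space of $\Sigma$ to $W^k$.
To a cell $F\in\Sigma$ we attach the polytope
\[K_F:=\conv\bigl\{(x,T^g\xi(x))\mid x\in F,\ g\in\Z/p\bigr\}.\]
It is a projection of the $p$-fold join of $F$.
We consider tilings of the polytopes $K_F$ by projected joins $F_0*\dots*F_{p-1}$ of faces of $F$, chosen compatibly over $\Sigma$.

\begin{theorem*}[Theorems~\ref{thm:uniform}, \ref{thm:homotopy}, \ref{thm:all} and~\ref{thm:powers}]
Let $p$ be an odd prime.
Every tiling $\Q$ gives a coproduct $\Delta^{\Q}\colon\chains_\bullet(\Sigma)\to\chains_\bullet(\Sigma)^{\otimes p}$ of degree $(k-1)(p-1)$ with
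\[\partial\circ\Delta^{\Q}-\Delta^{\Q}\circ\partial=(1+T+\dots+T^{p-1})\Delta^R,\]
where $\Delta^R$ does not depend on $\Q$.
If $\alpha$ is a mod $p$ cocycle of degree $q=k-1+2s$, then $P^s[\alpha]$ is represented, up to a sign depending only on $p$, $q$ and $s$, by
\[F\longmapsto\sum_{F_0*\dots*F_{p-1}\text{ a tile of }K_F}\pm\,\alpha(F_0)\cdots\alpha(F_{p-1}),\]
where each sign is the orientation of the tile.

Conversely, when terms with empty factors are retained, every solution of the homotopy formula without redundant terms comes from a unique tiling.
\end{theorem*}

For a simplex, the tilings are the fine mixed subdivisions of a Minkowski sum of $(p-1)$-simplices.
At $p=2$ this sum is a zonotope, and the construction becomes that of \cite{LW23} (Remark~\ref{rem:two}).
At odd primes, the factorials in Steenrod's normalisation of $P^s$ do not appear in the formula.

The main difficulty is that the boundary of $K_F$ has to be both symmetric and in general position, so that all tilings induce the same symmetric subdivision of it.
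The obvious candidate, which uses the tensor construction of K.~S.~Sarkaria \cite{Sar92} and is symmetric under all permutations, is not in general position.
We show that cyclic symmetry of prime order is compatible with general position, whatever the shapes of the cells (Theorem~\ref{thm:uniform}).
This rests on a rank inequality for the Fourier transform of a family of subspaces, and it fails for composite orders.

We give two further consequences.
The tilings can be chosen to give natural formulas on the singular cochains of all spaces (Theorem~\ref{thm:singular}).
By duality, they also give explicit local cycles for the mod $p$ normal Wu classes of a triangulated manifold, which for $p=3$ are the normal Pontryagin classes (Theorem~\ref{thm:pontryagin}).
This is an odd-primary counterpart of the formula of T.~Banchoff and C.~McCrory for normal Stiefel--Whitney classes \cite{BMc79}, in the spirit of \cite{McC78}.
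For rational Pontryagin classes, see \cite{GM92,Gai04}.

Two features of the prime $2$ are not extended here.
We measure redundancy by volume, since different tilings need not have the same number of tiles.
We also prove no analogue of the Manin--Schechtman theorem on maximal chains, and our arguments do not require tilings to be connected by flips.

\subsection*{Outline}

Section~\ref{sect:back} fixes conventions for joins and reduced powers.
In Section~\ref{sect:main} we prove the general position theorem, construct the coproducts, and characterise them.
In Section~\ref{sect:imp} we identify the operations which they induce, and then treat singular cohomology and characteristic classes.

\section{Background}\label{sect:back}

Throughout, $p$ is an odd prime, $h:=(p-1)/2$, $\zeta:=e^{2\pi i/p}$, and $G:=\Z/p$.
The generator of $G$ is written $T$ in every action.
Let $\C_\lambda$ be the plane on which $T$ acts by $\zeta^\lambda$, and put
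\[W:=\C_1\oplus\dots\oplus\C_h,\]
with the complex orientation.
As a real representation, $W$ is isomorphic to the subspace of $\R^G$ with coordinate sum zero.
The group $G$ acts freely on the unit sphere of $W^k$.

\subsection{Joins}

We write $\chains_\bullet(X)$ for the cellular chains of a CW complex $X$.
Let $\simp^{p-1}$ be the oriented simplex with vertex set $G$.
The join $X^{*p}$ is a quotient of $\simp^{p-1}\times X^p$, and $T$ acts on both spaces by cyclic permutation.
The cells of $X^{*p}$ are the joins $F_0*\dots*F_{p-1}$, where each $F_g$ is a cell or is empty, and not all are empty.
If none is empty, we orient the join as $\simp^{p-1}\times F_0\times\dots\times F_{p-1}$.
Define
\[\kappa\colon\chains_\bullet(X^{*p})\to\chains_\bullet(X)^{\otimes p},\qquad F_0*\dots*F_{p-1}\mapsto F_0\otimes\dots\otimes F_{p-1},\]
sending cells with an empty factor to zero.
This map lowers degrees by $p-1$.
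It commutes with $\partial$ and $T$, because $p-1$ is even and $T$ preserves the orientation of $\simp^{p-1}$.

Now let $\Sigma$ be a finite polytopal complex.
We place it in an affine hyperplane, not containing the origin, of a real vector space $V$.
Affine maps on this hyperplane are then the same as linear maps on $V$.
We realise $F_0*\dots*F_{p-1}$ in $V^p$ as the convex hull of the polytopes $F_g$, with $F_g$ placed in the $g$-th summand.
Put
\[J_F:=F^{*p}\quad\text{for }F\in\Sigma,\qquad J:=\bigcup_{F\in\Sigma}J_F.\]
The sum map $V^p\to V$ takes $J$ onto $\Sigma$, and the preimage of $F$ in $J$ is $J_F$.

\subsection{Reduced powers}

All cohomology has coefficients in $\Fp$.
If $G$ permutes the cells of a complex $Y$, then an invariant cellular cocycle on $Y$ pulls back to $EG\times Y$, and so defines a class in the Borel cohomology $H_G^\bullet(Y)$.
This is natural for equivariant cellular maps.

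For a cocycle $\alpha$ of degree $q$ on $X$, the formula $\alpha^{\otimes p}(F_0\otimes\dots\otimes F_{p-1}):=\prod_g\alpha(F_g)$ defines an invariant cocycle on $X^p$.
The restriction of its class to the diagonal is the total power $\St(\alpha)\in H^{pq}(BG\times X)$.
Let $e\in H^{p-1}(BG)$ be the Euler class of $W$.
Steenrod's definition of the reduced powers \cite[Ch.~VII]{SE62} can be written as
\begin{equation}\label{eq:steenrod}
\St(\alpha)=\sum_{s}\pm\,e^{q-2s}\times P^s[\alpha]+(\text{terms of odd degree in }BG),
\end{equation}
with signs depending only on $p$, $q$ and $s$.
To compare this with the usual normalisation, note that $e=h!\,u^h$, where $u$ is the Euler class of $\C_1$, and that $(h!)^2=\pm1$ in $\Fp$.

\section{Coproducts from tilings}\label{sect:main}

We fix $k\geqslant1$, and write $E:=W^k$ and $m:=\dim E=k(p-1)$.

\begin{definition}
A \emph{frame} is a real linear map $\xi\colon V\to E$.
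It determines the equivariant map
\[\pi\colon V^p\to V\oplus E,\qquad (u_g)_{g\in G}\mapsto\Bigl(\sum_g u_g,\ \sum_g T^g\xi(u_g)\Bigr).\]
We put $K_F:=\pi(J_F)$ and $K:=\pi(J)$.
The frame is \emph{uniform} if, for every face $F_0*\dots*F_{p-1}$ of $J$, the restriction
\begin{equation}\label{eq:uniform}
\pi\colon\bigoplus_g U_g\to\Bigl(\sum_g U_g\Bigr)\oplus E
\end{equation}
is injective or surjective, where $U_g$ is the linear span of $F_g$.
\end{definition}

\subsection{Existence of uniform frames}

The following lemma is the main use of the primality of $p$.
Given complex subspaces $U_g$ of a finite-dimensional complex vector space, and $u\in\bigoplus_{g\in G}U_g$, write
\[\hat u(\lambda):=\sum_g\zeta^{\lambda g}u_g\qquad(\lambda\in\Z/p).\]
For $M\subseteq\Z/p$, let $r(M)$ be the rank of the map $u\mapsto(\hat u(\lambda))_{\lambda\in M}$.

\begin{lemma}\label{lem:fourier}
For every non-empty $M\subseteq\Z/p$, we have
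\[r(M)-r(\{0\})\geqslant\frac{|M|-1}{p-1}\bigl(r(\Z/p)-r(\{0\})\bigr).\]
\end{lemma}

\begin{proof}
The number $r(M)$ is the dimension of a sum, indexed by $M$, of subspaces of the dual of $\bigoplus U_g$.
Hence $r$ is submodular.
For $\nu\in\Z/p$, the automorphism $(u_g)\mapsto(\zeta^{\nu g}u_g)$ of $\bigoplus U_g$ shifts all frequencies by $\nu$, so $r(M+\nu)=r(M)$.

Let $\mu$ be the minimum of $(r(M)-r(\{0\}))/(|M|-1)$ over all $M$ with $|M|\geqslant2$, and put
\[f(M):=r(M)-r(\{0\})-\mu(|M|-1).\]
Then $f$ is submodular, invariant under translation, and non-negative on non-empty sets.
If $f(M)=f(M')=0$ and $M\cap M'\neq\varnothing$, then
\[0\leqslant f(M\cup M')\leqslant f(M)+f(M')-f(M\cap M')\leqslant0.\]
Choose $M$ attaining the minimum, and distinct $a,b\in M$.
Consecutive sets in the sequence $M+j(b-a)$, $j=0,1,\dots$, intersect, and these sets cover $\Z/p$ because $p$ is prime.
Therefore $f(\Z/p)=0$.
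So the minimum $\mu$ is attained at $\Z/p$, which is the claim.
\end{proof}

When each $U_g$ is zero or one fixed line, the ranks $r(M)$ are given exactly by Chebotar\"ev's theorem on the minors of the Fourier matrix; see \cite{Tao05}.
The uncrossing argument above is modelled on the method of atoms for Cayley graphs \cite{Ham84}.

\begin{theorem}\label{thm:uniform}
For every finite polytopal complex and every $k\geqslant1$, the frames which are not uniform lie in a proper real algebraic subset of the space of frames.
\end{theorem}

\begin{proof}
It suffices to treat one tuple $(U_g)$.
Let $L$ be the kernel of the sum map on $\bigoplus U_g$, and let $d:=\dim L$.
We must show that $A(u):=\sum_gT^g\xi(u_g)$ generically has rank $\min(d,m)$ on $L$.

A frame consists of complex functionals $\xi_{\lambda,j}$ on $V\otimes\C$, for $1\leqslant\lambda\leqslant h$ and $1\leqslant j\leqslant k$.
Put $\xi_{-\lambda,j}:=\overline{\xi_{\lambda,j}}$.
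The complexification of $A$ then has the $m$ coordinates
\[u\mapsto\xi_{\lambda,j}(\hat u(\lambda)),\qquad\lambda\in\Z/p\setminus\{0\},\quad1\leqslant j\leqslant k.\]
A non-zero polynomial in complex variables and their conjugates is a non-zero function.
So it is enough to attain rank $\min(d,m)$ with all $m$ functionals $\xi_{\lambda,j}$ chosen independently.

We use R.~Rado's theorem \cite{Rad42} in its deficiency form: for subspaces $A_1,\dots,A_m$ of a vector space, the largest rank of a family of vectors $a_i\in A_i$ is
\[\min_{I\subseteq\{1,\dots,m\}}\Bigl(\dim\sum_{i\in I}A_i+m-|I|\Bigr).\]
Apply this to $k$ copies of each space $L_\lambda$, $\lambda\neq0$, where $L_\lambda$ consists of the functionals on $L\otimes\C$ which factor through $\hat u(\lambda)$.
For the complexified subspaces $U_g$, we have $d=r(\Z/p)-r(\{0\})$.
So for a set $\Lambda$ of non-zero frequencies, Lemma~\ref{lem:fourier} gives
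\[\dim\sum_{\lambda\in\Lambda}L_\lambda=r(\Lambda\cup\{0\})-r(\{0\})\geqslant\frac{|\Lambda|}{p-1}\,d.\]
If $\Lambda$ is the set of frequencies occurring in $I$, then $|I|\leqslant k|\Lambda|$.
The quantity in Rado's minimum is therefore at least
\[\frac{|\Lambda|}{p-1}\,d+\Bigl(1-\frac{|\Lambda|}{p-1}\Bigr)m\geqslant\min(d,m).\qedhere\]
\end{proof}

\begin{remark}
The theorem fails for a cyclic group of composite order.
Indeed, a non-zero element $a$ of a proper subgroup fixes a non-zero vector of the reduced regular representation.
Take $F_0=F_a=F$ with $\dim F\geqslant m-1$, and take the other factors empty.
On $L$, the map $A$ is $(1-T^a)\xi$, which has rank less than $m\leqslant\dim L$.
The same tuple shows that the fully symmetric frames $x\mapsto\xi'(x)\otimes w$, with $\xi'(x)\in\R^k$ and $w\in W$ a vertex of the regular simplex, are not uniform on such cells for $p\geqslant3$: the rank is then at most $k$.
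\end{remark}

From now on, $\xi$ is a uniform frame.
When $K_F$ has full dimension in $F\times E$, we call a facet of it \emph{vertical} if it is parallel to $E$, and \emph{horizontal} otherwise.

\begin{proposition}\label{prop:boundary}
Let $F\in\Sigma$.
If $\dim F<k-1$, then $\pi$ is injective on $J_F$, and $\dim J_F<\dim F+m$.
If $\dim F\geqslant k-1$, then $\dim K_F=\dim F+m$, and the following hold.
\begin{enumerate}
\item The vertical facets of $K_F$ are the polytopes $K_{F'}$, for the facets $F'$ of $F$ with $\dim F'\geqslant k-1$.
\item The preimage of a horizontal facet is a face of $J_F$ on which $\pi$ is injective.
\item The group $G$ permutes the horizontal facets freely, preserving their boundary orientations.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the linear span of $F$.
We have $p\dim U\geqslant\dim U+m$ if and only if $\dim F\geqslant k-1$.
So the first assertions follow from \eqref{eq:uniform} with every $F_g$ equal to $F$.

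A vertical facet is the part of $K_F$ lying over a proper face $F'$ of $F$.
This part is $K_{F'}$, and (1) follows by comparing dimensions.

The preimage of a horizontal facet is some face $F_0*\dots*F_{p-1}$ of $J_F$.
The facet spans a hyperplane of $U\oplus E$ which does not contain $E$, and which therefore projects onto $U$.
Hence $\sum U_g=U$, and \eqref{eq:uniform} is not surjective.
By uniformity it is injective, which proves (2).

Finally, the outward conormal of a horizontal facet restricts to a non-zero functional on $E$.
The group $G$ acts freely on the rays of $E^*$ and preserves the orientation of $E$, which gives (3).
\end{proof}

\subsection{The homotopy formula}

As for cubillages in \cite{LW23}, we define tilings as sections of a projection.

\begin{definition}
A \emph{tiling} is a subcomplex $\Q\subseteq J$ which $\pi$ maps bijectively onto $K$.
The complex $\Q_F:=\Q\cap J_F$ then projects to a polytopal subdivision of $K_F$.
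Its faces of dimension $\dim F+m$ are the \emph{tiles} of $K_F$.
\end{definition}

Tilings always exist.
The following ones are the tight coherent subdivisions of L.~J.~Billera and B.~Sturmfels \cite{BS92}.

\begin{proposition}\label{prop:coherent}
A generic functional $\omega=(\omega_g)_{g\in G}$ on $V^p$ determines a tiling $\Q^\omega$, as follows.
A face $F_0*\dots*F_{p-1}$ of $J_F$ belongs to $\Q^\omega$ if and only if there are $a\in V^*$ and $b\in E^*$ such that, for every $g$, the function
\[\omega_g-a-b\circ T^g\circ\xi\]
is non-negative on $F$ and vanishes on $F_g$.
\end{proposition}

\begin{proof}
The fibres of $\pi\colon J\to K$ are polytopes, with finitely many edge directions in total.
So a generic $\omega$ has a unique minimum on each fibre.
By linear programming duality, a point of $J_F$ is such a minimum if and only if it minimises $\omega-(a,b)\circ\pi$ on $J_F$ for some $a$ and $b$.
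Hence the minima form a subcomplex.
Adjusting $a$ makes the minimum value zero, which gives the stated condition.
\end{proof}

\begin{construction}\label{const}
Let $\Q$ be a tiling and $F$ an oriented cell.
Orient the tiles of $K_F$ so that their projections to $E\times F$ preserve orientation, and let $\Gamma^{\Q}(F)$ be their sum.
This defines a map $\Gamma^{\Q}\colon\chains_\bullet(\Sigma)\to\chains_{\bullet+m}(J)$.
The \emph{coproduct} of $\Q$ is
\[\Delta^{\Q}:=\kappa\circ\Gamma^{\Q}\colon\chains_\bullet(\Sigma)\to\chains_\bullet(\Sigma)^{\otimes p}.\]

Next, fix a union of rays $R\subseteq E^*\setminus\{0\}$ which meets each orbit of $G$ once.
Let $\Gamma^R(F)$ be the sum of the preimages of those horizontal facets of $K_F$ whose outward conormals restrict to elements of $R$, with their boundary orientations.
Put $\Delta^R:=\kappa\circ\Gamma^R$.
For $\dim F<k-1$, both $\Gamma^{\Q}(F)$ and $\Gamma^R(F)$ are zero.
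\end{construction}

The map $\Gamma^{\Q}$ is the coproduct with its terms having empty factors retained.
The map $\Gamma^R$ plays the role of the lower boundary of the cyclic zonotope.

\begin{theorem}\label{thm:homotopy}
For every tiling $\Q$, the map $\Gamma=\Gamma^{\Q}$ satisfies
\begin{equation}\label{eq:homotopy}
\partial\circ\Gamma-\Gamma\circ\partial=(1+T+\dots+T^{p-1})\Gamma^R.
\end{equation}
Consequently, $\partial\circ\Delta^{\Q}-\Delta^{\Q}\circ\partial=(1+T+\dots+T^{p-1})\Delta^R$.
\end{theorem}

\begin{proof}
All terms vanish on cells of dimension less than $k-1$.
For any other cell $F$, the chain $\Gamma^{\Q}(F)$ is the fundamental chain of a subdivision of $K_F$.
Its boundary is the sum of the fundamental chains of the subdivided facets, which we read off from Proposition~\ref{prop:boundary}.
The vertical facets contribute $\Gamma^{\Q}(\partial F)$, with no sign since $m$ is even.
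The horizontal facets are not subdivided, by (2).
By (3), they contribute $\sum_gT^g\Gamma^R(F)$.
The second formula follows by applying $\kappa$.
\end{proof}

\begin{example}\label{ex:octahedron}
Let $p=3$, $k=1$, and let $F$ be the edge $01$.
Take $\xi(0)=1$ and $\xi(1)=e^{-i\theta}$ for small $\theta>0$.
Then $K_F$ is the convex hull of two parallel triangles with a small relative twist, which is an octahedron.
The four tetrahedra around one of its diagonals are
\[0*0*01,\qquad0*01*1,\qquad01*1*1,\qquad01*\varnothing*01.\]
The map $\kappa$ discards the last one.
Up to an overall sign, what remains is the iterated Alexander--Whitney diagonal
\[0\otimes0\otimes01+0\otimes01\otimes1+01\otimes1\otimes1.\]
Its cyclic permutations come from the other two diagonals, and its odd permutations come from tilings with five tetrahedra.
\end{example}

\begin{remark}\label{rem:two}
If $F$ is a simplex, then $K_F$ is the Cayley polytope of the simplices $\conv(G\cdot\xi(v))$, for the vertices $v$ of $F$.
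By the Cayley trick \cite{HRS00}, its tilings are the fine mixed subdivisions of the Minkowski sum of these simplices.
The definitions also make sense for $p=2$, with $W$ the sign representation and with chains taken modulo~$2$.
For the frame $\xi(t)=(1,t,\dots,t^i)$ on the vertices $t=0,\dots,n$, the Minkowski sum is a cyclic zonotope.
The tilings are then the elements of the higher Bruhat order $\mathcal{B}([0,n],i+1)$, and $\Delta^{\Q}$ is the coproduct of \cite{LW23}.
\end{remark}

\subsection{Irredundant solutions}

We now prove the converse of Theorem~\ref{thm:homotopy}.
By a \emph{solution} we mean a homomorphism $\Gamma$ of integral chains which satisfies \eqref{eq:homotopy} and has $\Gamma(F)\in\chains_{\dim F+m}(J_F)$ for all $F$.
If $\Gamma(F)=\sum_Xc_XX$, then its \emph{mass} is $\sum_X|c_X|\vol(\pi X)$, where volumes have dimension $\dim F+m$.
A solution is \emph{irredundant} if it has no term of volume zero and, for every $F$, the mass of $\Gamma(F)$ is minimal among all solutions.

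\begin{theorem}\label{thm:all}
For every solution $\Gamma$, the mass of $\Gamma(F)$ is at least $\vol(K_F)$.
The map $\Q\mapsto\Gamma^{\Q}$ is a bijection from tilings to irredundant solutions.
\end{theorem}

\begin{proof}
If $\dim F<k-1$, then $\Gamma(F)=0$ for dimension reasons, and every tiling contains $J_F$.
So we only consider cells with $\dim F\geqslant k-1$.

Let $\pi_*$ denote the projection to polyhedral chains, taken modulo subdivision.
We claim that $\pi_*\Gamma(F)=[K_F]$.
By \eqref{eq:homotopy}, Proposition~\ref{prop:boundary} and induction on $\dim F$, the two sides have the same boundary.
An affine space has no non-zero polyhedral cycle of top dimension, so they are equal.
Thus the signed number of terms covering a generic point of $K_F$ is $1$, and integrating gives the bound on the mass.
Tilings attain this bound, so they give irredundant solutions.
A tiling is determined by its tiles, so the map is injective.

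Now let $\Gamma$ be irredundant.
Since tilings exist, $\Gamma(F)$ has mass $\vol(K_F)$.
Hence all its terms are positively oriented.
It follows that they have coefficient $1$, and that their images cover $K_F$ with disjoint interiors.
Let $\Q_F$ be the subcomplex which they generate.
We show that $\pi$ is injective on $\Q_F$.

Suppose that $y$ lies in the images of two terms $X$ and $X'$.
Choose a ball around $y$ so small that, among the images of faces of $\Q_F$, it meets only those containing $y$.
Within this ball, join the interior of $\pi X$ to the interior of $\pi X'$ by a segment which avoids the images of all faces of codimension at least two.
The segment lies in the interior of $K_F$.
Whenever it leaves the image of a term, it does so through the image of a facet $Y$ of that term, and $y\in\pi Y$.
By \eqref{eq:homotopy}, the chain $\partial\Gamma(F)$ lies over the boundary of $K_F$.
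So $Y$ is also a facet of a term inducing the opposite orientation on it.
The image of this term lies on the other side of $\pi Y$, and so it is the next one which the segment enters.
The two terms have the same point over $y$, namely the one in $Y$.
Following the segment, we conclude that $X$ and $X'$ have the same point over $y$.

Thus $\Q_F$ is a tiling for the complex of faces of $F$.
Applying Theorem~\ref{thm:homotopy} to it and comparing with \eqref{eq:homotopy} gives $\Gamma^{\Q_F}(\partial F)=\Gamma(\partial F)$.
Terms belonging to different facets $F'$ of $F$ are distinct, since each projects onto a full-dimensional subset of its own facet.
Hence $\Q_F\cap J_{F'}=\Q_{F'}$ for every facet $F'$, where $\Q_{F'}:=J_{F'}$ if $\dim F'<k-1$.
The complexes $\Q_F$ therefore glue to a tiling $\Q$ with $\Gamma=\Gamma^{\Q}$.
\end{proof}

\section{Implications of the construction}\label{sect:imp}

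\subsection{Steenrod powers}

Let $D\subseteq E$ be a closed ball centred at the origin.
Give its boundary $S$ a cell structure whose cells are freely permuted by $G$.
Let $S^+$ be the free $G$-complex obtained by attaching $p$ copies $D,TD,\dots,T^{p-1}D$ of the ball to $S$.
For a CW complex $X$, let $\delta\colon X\to X^{*p}$ be the diagonal, taken at the barycentre of $\simp^{p-1}$.

\begin{lemma}\label{lem:recognition}
Let $\rho\colon S^+\times X\to X^{*p}$ be an equivariant cellular map which is equivariantly homotopic to $(y,x)\mapsto\delta(x)$.
If $\alpha$ is a cocycle of degree $q=k-1+2s$, then
\[c\mapsto\alpha^{\otimes p}\bigl(\kappa\,\rho_*(D\times c)\bigr)\]
is a cocycle representing $\pm P^s[\alpha]$, with a sign depending only on $p$, $q$ and $s$.
\end{lemma}

\begin{proof}
The cochain $\Theta:=\alpha^{\otimes p}\circ\kappa$ is an invariant cocycle on $X^{*p}$.
Its pullback to $\simp^{p-1}\times X^p$ is the product of $\alpha^{\otimes p}$ with the cochain dual to the top cell of $\simp^{p-1}$.
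Relative to the boundary of the simplex, the latter represents the equivariant Thom class of $W$, up to sign.
So it restricts to $\pm e$ at the barycentre, and
\[\delta^*[\Theta]=\pm\,e\cdot\St(\alpha)\in H^\bullet(BG\times X).\]
By hypothesis, $\rho^*\Theta$ represents the pullback of this class to $(S^+/G)\times X$.

The complex $S^+/G$ has a single $m$-cell $D$.
Its boundary is $p$ times the fundamental cycle of $S/G$, so $D$ is a cycle modulo $p$.
The cochain in the statement represents the slant product of $[\rho^*\Theta]$ with this cycle.

The inclusion of $D$ in $E$ extends to an equivariant map $S^+\to E$.
This is a section of the bundle with fibre $E$ over $S^+/G$.
It has exactly one zero, which is non-degenerate and lies inside $D$.
Hence the Euler class $e^k$ of this bundle takes the value $1$ on $D$.
The slant product therefore extracts the coefficient of $e^k$ in $\pm e\cdot\St(\alpha)$.
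By \eqref{eq:steenrod}, this coefficient is $\pm P^s[\alpha]$.
\end{proof}

Every tiling arises from a map of this kind.

\begin{proposition}\label{prop:realise}
For every tiling $\Q$, there is a map $\rho\colon S^+\times\Sigma\to J\subseteq\Sigma^{*p}$ as in Lemma~\ref{lem:recognition} such that $\rho(S^+\times F)\subseteq J_F$ and $\rho_*(D\times F)=\Gamma^{\Q}(F)$ for all $F\in\Sigma$.
\end{proposition}

\begin{proof}
For a point $x$ of $\Sigma$, let $K(x):=\{y\in E\mid(x,y)\in K\}$.
This is an invariant polytope.
It depends continuously on $x$ in the Hausdorff metric, as do the fibres of any projection of a polytope \cite{WW69}.
Take $D$ large enough to contain every $K(x)$ in its interior, and define
\[\rho'\colon D\times\Sigma\to K,\qquad(y,x)\mapsto\bigl(x,\text{ the point of }K(x)\text{ nearest to }y\bigr).\]
This map is continuous and equivariant.

Let $B_F\subseteq J_F$ be the preimage of the set of points $(x,y)\in K_F$ for which $y$ is on the boundary of $K(x)$ in $E$.
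If $\dim F<k-1$, then $B_F=J_F$.
Otherwise, $B_F$ is the union of the preimages of the horizontal facets.
By Proposition~\ref{prop:boundary}, it is in both cases an invariant subcomplex on which $\pi$ is injective, and it is contained in every tiling.

Lift $\rho'$ to $\Q$.
Since $\rho'(S\times F)\subseteq\pi(B_F)$, the lift is the unique one over $S\times\Sigma$, and so it is equivariant there.
It therefore extends to an equivariant map $S^+\times\Sigma\to J$ which takes
\begin{equation}\label{eq:carrier}
S\times F\ \text{ into }\ B_F\qquad\text{and}\qquad T^gD\times F\ \text{ into }\ T^g\Q_F.
\end{equation}
As each $J_F$ is convex, straight lines give an equivariant homotopy from this map to $(y,x)\mapsto\delta(x)$.
The cells of $S^+\times\Sigma$ are permuted freely.
So we can apply cellular approximation one orbit of cells at a time, inside the subcomplexes \eqref{eq:carrier}.
Let $\rho$ be the resulting equivariant cellular map.

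If $\dim F<k-1$, then $\rho_*(D\times F)=0$ for dimension reasons.
Otherwise, $\rho'$ maps $D\times F$ to $K_F$, taking boundary to boundary.
An interior point of $K_F$ has a single preimage, near which $\rho'$ is the identity of $E\times F$.
So $\rho'$ has degree one.
The approximating homotopy respects \eqref{eq:carrier} for $F$ and all its faces, and so it preserves this degree.
Hence $\rho_*(D\times F)$ is the fundamental chain of $\Q_F$, which is $\Gamma^{\Q}(F)$.
\end{proof}

Lemma~\ref{lem:recognition} and Proposition~\ref{prop:realise} together prove our main result.

\begin{theorem}\label{thm:powers}
Let $\Sigma$ be a finite polytopal complex and let $\alpha$ be a cellular mod $p$ cocycle of degree $q$.
Let $0\leqslant2s\leqslant q$, and let $\Q$ be any tiling for any uniform frame with values in $W^{q-2s+1}$.
Then $\alpha^{\otimes p}\circ\Delta^{\Q}$ is a cocycle, and
\[\bigl[\alpha^{\otimes p}\circ\Delta^{\Q}\bigr]=\pm P^s[\alpha],\]
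with a sign depending only on $p$, $q$ and $s$.\qed
\end{theorem}

This covers all reduced powers, since $P^s[\alpha]=0$ for $2s>q$.
For the tiling $\Q^\omega$, Proposition~\ref{prop:coherent} decides whether a given term occurs by a system of linear inequalities, and the sign of the term is the sign of a determinant.
The identity $P^0=\mathrm{id}$ is visible in the formula: for $s=0$ and $\dim F=q$, the only tile is $J_F$, so $\Delta^{\Q}(F)=\pm F^{\otimes p}$.

\subsection{Singular cohomology}

A formula on singular cochains must depend only on the dimension of a simplex.
Tilings with this property exist.

\begin{theorem}\label{thm:singular}
For each $k\geqslant1$, there are uniform frames and tilings $\Q_n$ for the simplices $\simp^n$, $n\geqslant0$, such that $\Q_n$ restricts to $\Q_{n-1}$ along each face inclusion.
They can be chosen so that the resulting natural coproduct $\Delta$ on unnormalised singular chains satisfies
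\[[\alpha^{\otimes p}\circ\Delta]=\pm P^s[\alpha]\]
for every mod $p$ cocycle $\alpha$ of degree $k-1+2s$ on every space.
\end{theorem}

\begin{proof}
Take chains modulo $p$, and fix the cell structure on $S^+$.
For every $N$, choose a uniform frame and a tiling for $\simp^N$, together with a map $\rho$ as in Proposition~\ref{prop:realise}.
The \emph{type} of an $n$-face $F$ consists of $\Q_F$ and the restriction of $\rho_*$ to $\chains_\bullet(S^+\times F)$, transported to $\simp^n$ by the order-preserving isomorphism.
There are finitely many types for each $n$.

Call a type \emph{homogeneous} if any two of its faces of equal dimension have the same type.
By Ramsey's theorem, homogeneous types occur for every $n$.
Their restrictions to facets are homogeneous, so K\H{o}nig's lemma gives an infinite compatible sequence of them.
This provides the tilings $\Q_n$, and equivariant augmentation-preserving chain maps
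\[\Psi_n\colon\chains_\bullet(S^+)\otimes\chains_\bullet(\simp^n)\to\chains_\bullet(J_{\simp^n})\]
which commute with face inclusions and satisfy $\Psi_n(D\otimes-)=\Gamma^{\Q_n}$.

A second such family $\Psi_n'$ is induced by equivariant cellular approximations to $(y,x)\mapsto\delta(x)$, chosen compatibly by induction on $n$.
The complex $\chains_\bullet(S^+)$ is free over $G$, and each $J_{\simp^n}$ is contractible.
By acyclic models, the two families are related by equivariant chain homotopies which commute with face inclusions.

Given a space, let $X$ be the CW complex with one cell for each of its singular simplices.
The two families and the homotopy $H$ glue over $X$, and Lemma~\ref{lem:recognition} applies to $\Psi'$.
With $\Theta=\alpha^{\otimes p}\circ\kappa$, we have
\[\Theta(\Psi-\Psi')(D\otimes c)=\Theta H(\partial D\otimes c)+\Theta H(D\otimes\partial c).\]
The first term on the right vanishes, since $\partial D$ is a sum of free orbits and $\Theta H$ is invariant.
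The second is a coboundary.
So $\Psi$ also gives the class $\pm P^s[\alpha]$.
\end{proof}

\subsection{Pontryagin classes}

Let $M$ be a closed oriented smooth $n$-manifold with a smooth triangulation, and let $\nu$ be its stable normal bundle.
The \emph{normal Wu class} $q_s(\nu)\in H^{2s(p-1)}(M)$ is defined by $P^sU=q_s(\nu)U$, where $U$ is the Thom class.
By Wu's theorem \cite[Thm.~19.7]{MS74}, it is the $s$-th elementary symmetric function of the $h$-th powers of the Pontryagin roots of $\nu$.
In particular, for $p=3$ it is the reduction of the Pontryagin class $p_s(\nu)$.

\begin{construction}
Suppose that $2s(p-1)\leqslant n$, and put $E':=W^{n+1+2s}$.
Choose a generic vector $\eta_v\in E'$ for each vertex $v$, and a generic $z\in E'$.
Call a tuple $\sigma=(\sigma_0,\dots,\sigma_{p-1})$ of $n$-simplices \emph{critical} if $\tau(\sigma):=\bigcap_g\sigma_g$ has dimension $n-2s(p-1)$, and
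\begin{equation}\label{eq:cone}
z\in\operatorname{cone}\{T^g\eta_v\mid g\in G,\ v\in\sigma_g\}.
\end{equation}
Order the vertices of $\tau=\tau(\sigma)$.
Let $b_v$ be the basis vector of $\R^\tau$ for $v\in\tau$, and zero for $v\notin\tau$.
Consider the $p(n+1)$ vectors
\begin{equation}\label{eq:basis}
(b_v,T^g\eta_v)\in\R^\tau\oplus E',\qquad g\in G,\ v\in\sigma_g.
\end{equation}
They span this space, because $z$ is generic and $\sum_gT^g\eta_v=0$.
Counting dimensions, they form a basis.
List them by increasing $g$, and within each $\sigma_g$ according to the orientation of $M$.
Let $\varepsilon(\sigma)$ be the sign of their determinant.
\end{construction}

\begin{theorem}\label{thm:pontryagin}
The chain
\[\sum_{\sigma\text{ critical}}\varepsilon(\sigma)\,\tau(\sigma)\]
is a cycle modulo $p$, and its class is Poincar\'e dual to $\pm q_s(\nu)$.
The coefficient of a simplex depends only on its oriented star, the vectors $\eta_v$ at the vertices of this star, and $z$.
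\end{theorem}

\begin{proof}
The last assertion holds by construction.
We deduce the first from Theorem~\ref{thm:powers} by Alexander duality and Gale duality.

Enlarge the vertex set of $M$ to a set $I$ of large size $N$, and extend $\eta$ generically.
Then $M$ is a subcomplex of the boundary of the simplex on $I$.
The dual cell decomposition $\Sigma$ of this sphere is again the boundary of a simplex on $I$, the cell dual to $\tau$ being $I\setminus\tau$.
Let $M^\vee\subseteq\Sigma$ consist of the cells dual to simplices outside $M$.
Regard oriented simplices as monomials in the exterior algebra of $\Z^I$.
Up to signs depending only on degrees, the duality isomorphism is
\[\chains_j(M)\to\chains^{N-2-j}(\Sigma,M^\vee),\qquad x\mapsto\bigl(F\mapsto x\wedge F\in\textstyle\bigwedge^N\Z^I=\Z\bigr).\]
It takes the fundamental cycle to a cocycle $\alpha$ of degree $q=N-2-n$.
This represents the Thom class of the normal spherical fibration of $M$, which is stably equivalent to the sphere bundle of $\nu$ \cite{Spi67}.
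Hence $P^s[\alpha]$ corresponds to $\pm q_s(\nu)\cap[M]$.
Theorem~\ref{thm:powers} applies to the pair $(\Sigma,M^\vee)$ with generic $\xi$ and the tiling $\Q^\omega$: attach a cone to $M^\vee$, extend $\alpha$ by zero, and extend $\xi$ and $\omega$ generically.
Here $k=q-2s+1=N-(n+1+2s)$.

We now choose the frame.
Let $V=\R^I$, so that $V^p=\R^{I\times G}\cong\R^I\oplus W^I$.
Sending the coordinate functional indexed by $(v,g)$ to $T^g\eta_v$ defines an equivariant surjection $(V^p)^*\to E'$.
Its transpose embeds $E'^*$ in $W^I$, with quotient isomorphic to $W^k$.
The projection of $V^p$ to this quotient is equivariant, so it comes from a frame $\xi$, and $\ker\pi=E'^*$.
A generic $\eta$ gives a generic invariant subspace of this isomorphism type, so $\xi$ is uniform by Theorem~\ref{thm:uniform}.
Choose $\omega\in(V^p)^*$ mapping to $z$.

Let $\tau$ be a simplex of $M$ of dimension $n-2s(p-1)$, and put $F:=I\setminus\tau$.
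A tile $X=F_0*\dots*F_{p-1}$ of $K_F$ contributes to $\alpha^{\otimes p}\circ\Delta^{\Q^\omega}$ exactly when $F_g=I\setminus\sigma_g$ for $n$-simplices $\sigma_g\supseteq\tau$ of $M$.
By Proposition~\ref{prop:coherent}, such a join is a tile if and only if $z=\sum t_{v,g}T^g\eta_v$ for some numbers $t_{v,g}$ which vanish for $v\notin\sigma_g$ and are non-negative for $v\notin\tau$.
Since $\sum_gT^g\eta_v=0$, this is equivalent to \eqref{eq:cone}.
In that case the vectors \eqref{eq:basis} form a basis, and the same relation forces $\bigcap_g\sigma_g=\tau$.
So the contributing tiles correspond to the critical tuples with $\tau(\sigma)=\tau$.

It remains to compare signs.
Orient $F$ and the $F_g$ so that $\tau\wedge F=\sigma_g\wedge F_g=1$.
Then $\alpha(F_g)=1$.
Up to a sign depending only on $p$ and $q$, the contribution of $X$ is the sign of the maximal minor, indexed by the vertices of $X$, of the surjection
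\[V^p\xrightarrow{\ \pi\ }\R^I\oplus E\longrightarrow\R^{I\setminus\tau}\oplus E.\]
The kernel of this surjection is $\R^\tau\oplus E'^*$.
The coordinate functionals complementary to the vertices of $X$ restrict on it to the vectors \eqref{eq:basis}.
By Jacobi's identity for complementary minors and our choice of orientations, the sign of the minor is $\varepsilon(\sigma)$ times a sign independent of $\sigma$ and $\tau$.
\end{proof}

\end{document}
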